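\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{On the universality of graphs with constant $r$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has {\em constant link $L$} if the neighbours of each vertex induce a copy of $L$; this is the case $r=1$ of having constant $r$-balls. We prove that this one condition can express every local rule. Given any finite list of local constraints on coloured, edge-labelled graphs of bounded degree, we construct a finite graph $L$ such that the finite graphs with constant link $L$ are in bijection with the finite solutions of the constraints. The bijection multiplies orders by a constant and preserves components, and $L$ is the link of an infinite vertex-transitive graph.

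It follows that the finite case of the Trahtenbrot--Zykov problem is undecidable. We also settle several questions of Benjamini and Ellis on the uniformly random $n$-vertex graph with prescribed $r$-balls. It is undecidable whether this graph is typically connected, whether it is typically an expander, and whether it typically has a giant component. The possible exponents of the order of its largest component are exactly the limit-computable numbers in $[0,1]$. With high probability, it can be disconnected and yet have a component of order $(1-o(1))n$. Finally, by a separate argument, we disprove their conjecture that superexponential subgroup growth forces connectivity.
\end{abstract}

\section{Introduction}
A basic theme of graph theory is the extent to which the neighbourhoods of the vertices control a graph as a whole. One may ask whether any graph with given neighbourhoods exists, and one may ask what most such graphs look like.

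The first question is the older. The {\em link} of a vertex is the subgraph induced by its neighbours, and a graph has {\em constant link $L$} if all its links are isomorphic to $L$. The Trahtenbrot--Zykov problem \cite{zykov}, posed in 1963, asks for which finite graphs $L$ there is a graph with constant link $L$, and for which there is a finite one. (See \cite{bhm,hell} for early work.) Bulitko \cite{bulitko} proved that the first part is undecidable, and Winkler \cite{winkler} proved undecidability results for the variant in which a set of neighbourhoods is prescribed. To the best of our knowledge, the case of finite graphs with a single prescribed link has remained open.

The second question was taken up by Benjamini and Ellis, who introduced the following model.

\begin{definition}[\cite{be}]
Let $F$ be an infinite, connected, locally finite, vertex-transitive graph, and let $r\in\mathbb{N}$. A graph is {\em $r$-locally $F$} if each of its balls of radius $r$ induces a rooted graph isomorphic to that induced by a ball of radius $r$ in $F$. We write $\cS_n(F,r)$ for the set of unlabelled such graphs on $n$ vertices, and $G_n(F,r)$ for a uniformly random element of this set.
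\end{definition}

Thus a graph is $1$-locally $F$ exactly when it has the same constant link as $F$. `With high probability' means with probability tending to $1$ along those $n$ for which $\cS_n(F,r)\neq\emptyset$. If $F$ is a regular tree of degree at least three, then $G_n(F,r)$ is an expander with high probability. For graphs of polynomial growth the picture is quite different.

\begin{theorem}[Benjamini and Ellis \cite{be}]
If $F$ is a Cayley graph of a torsion-free group of polynomial growth and $r$ is large enough, then with high probability every component of $G_n(F,r)$ has order at most $n^{5/6}$.
\end{theorem}

Benjamini and Ellis asked what happens in general. Write $l(G)$ for the order of the largest component of $G$, and $h(G)=\min\{|\partial U|/|U|: 0<|U|\le |G|/2\}$ for its edge-expansion ratio. They call $(F,r)$ {\em connectivity-forcing} if $G_n=G_n(F,r)$ is connected with high probability. They say that it is {\em expansion-forcing}, or that it {\em forces a giant component}, if there is $\epsilon>0$ such that with high probability $h(G_n)\ge\epsilon$, or $l(G_n)\ge\epsilon n$, respectively. Their Problems 1--3 ask for characterisations of these three classes of pairs. They also ask about the set $\cR$ of numbers that occur as the almost sure limit of $\log_n l(G_n(F,r))$, and whether $G_n$ can be disconnected and have a giant component, both with high probability.

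Having constant balls appears to be a very special kind of local condition, since there are no colours and all vertices must look alike. Our main result is that it is as general as any other.

\begin{definition}
Fix finite sets of {\em moves} and {\em colours}. A {\em structure} is a set $V$ together with a partial injection $v\mapsto vs$ for each move $s$, and a subset of $V$ for each colour. We view it as a graph with edges $\{v,vs\}$. A {\em local rule} is a Boolean combination of finitely many statements of the forms `$vw$ is defined and equals $v$' and `$vw$ is defined and has colour $c$', where $w$ is a word in the moves and their inverses. A {\em model} of the rule is a structure in which it holds at every point $v$.
\end{definition}

For example, the actions of a finitely presented group are the models of a local rule. So are the tilings of tori by a set of Wang tiles, and the properly $d$-edge-coloured graphs of girth at least $g$.

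\begin{theorem}
\label{thm:main}
Given a local rule, one can compute a finite graph $L$ and a positive integer $M$ with the following properties.
\begin{enumerate}
\item[(a)] $L$ is the link of an infinite, connected, vertex-transitive graph $F$.
\item[(b)] There is a bijection $V\mapsto G(V)$ from the isomorphism classes of finite models of the rule to the isomorphism classes of finite graphs with constant link $L$. It satisfies $|G(V)|=M|V|$, it respects disjoint unions, and it takes connected models to connected graphs.
\item[(c)] There is $c>0$ such that $h(G(V))\ge c\,h(V)$ whenever $|V|\geq2$.
\end{enumerate}
\end{theorem}

In particular, $G_{Mn}(F,1)$ is the image of a uniformly random unlabelled model on $n$ points. Our first consequence settles the finite Trahtenbrot--Zykov problem, and shows that Problems 1--3 of \cite{be} have no effective solution.

\begin{theorem}
\label{thm:undecidable}
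Given the link $L$ of an infinite, connected, locally finite, vertex-transitive graph $F$, it is undecidable whether some nonempty finite graph has constant link $L$. Even if such a finite graph is promised to exist, it is undecidable whether $(F,1)$ is connectivity-forcing, whether it is expansion-forcing, and whether it forces a giant component.
\end{theorem}

The set $\cR$, on the other hand, can be determined completely. It was known to contain $1/2$ and $1$ \cite{be}. A real number is {\em limit-computable} if it is the limit of a computable sequence of rationals.

\begin{theorem}
\label{thm:exponents}
$\cR$ is the set of limit-computable numbers in $[0,1]$.
\end{theorem}

\begin{theorem}
\label{thm:giant}
There is a graph $F$ such that, with high probability, $G_n(F,1)$ is disconnected and has a component of order $(1-o(1))n$.
\end{theorem}

Benjamini and Ellis conjectured that if a finitely generated group has superexponential subgroup growth, then $(F,r)$ is connectivity-forcing for each of its Cayley graphs $F$ and each $r$. The group $F_2\times\mathbb{Z}$ maps onto the free group $F_2$, so it has superexponential subgroup growth. The following therefore disproves the conjecture.

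\begin{theorem}
\label{thm:counter}
Let $F$ be the standard Cayley graph of $F_2\times\mathbb{Z}$. Then $G_n(F,4)$ is disconnected with probability tending to $1$ as $n\to\infty$ with $n\equiv1\pmod{10}$.
\end{theorem}

The difficulty in Theorem \ref{thm:main} is that the information in a model must be constrained by the links, although no link can contain any of it. We must also avoid creating a single unintended graph. The proof has three steps.
\begin{itemize}
\item We express the rule through a group action on a set that is partitioned into classes of equal size. There are three kinds of condition: a word acts trivially, a word has no fixed point, or a word preserves each class. Colours are stored as permutations of the classes. As in Barrington's theorem \cite{barrington}, commutators compute conjunctions. Higman's group supplies a homogeneous infinite solution without adding any finite ones.
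\item We express these conditions by one edge-labelled ball. We triangulate the words, and displace the vertices of the triangulation by random elements of a large finite group, so that no unintended triangles appear. The third kind of condition is checked by complete tripartite graphs, arranged so that no ball reveals how a class is permuted.
\item We remove the labels, replacing vertices by cliques and edges by incidence graphs.
\end{itemize}
The idea of making a group action visible in the triangles of a graph is used by de la Salle and Tessera \cite{dlst} and by Leemann and de la Salle \cite{ldls}. Our last step gives each edge its own coordinate, in the manner of Cai, F\"urer and Immerman \cite{cfi}. The encoding of computations by local rules in Section \ref{sec:typical} is standard; compare \cite{dk,jv}. Theorem \ref{thm:exponents} is in the spirit of Hochman and Meyerovitch's description \cite{hm} of the entropies of shifts of finite type.

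The paper is organised as follows. Section \ref{sec:related} discusses what remains open, and Section \ref{sec:background} collects definitions and tools. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, Theorems \ref{thm:undecidable}--\ref{thm:giant} in Section \ref{sec:typical}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Related problems and conjectures}
\label{sec:related}
Theorem \ref{thm:main} uses balls of radius one, and we do not show that its graph $F$ is a Cayley graph. So it does not rule out a structure theory for a fixed Cayley graph and all large $r$. In particular, it leaves open Conjecture 3 of \cite{be}, on the choice of generating set. The graphs $G(V)$ have many automorphisms, which prompts the following.

\begin{question}
Can Theorem \ref{thm:main} be proved with $G(V)$ and $V$ having isomorphic automorphism groups?
\end{question}

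The obstruction to connectivity in Theorem \ref{thm:counter} is a matter of divisibility. A weaker form of the conjecture it refutes may therefore survive.

\begin{question}
Suppose that $|\cS_n(F,r)|\ge n^{cn}$ for some $c>0$ and infinitely many $n$. Must $(F,r)$ force a giant component?
\end{question}

\section{Definitions, background and tools}
\label{sec:background}
Groups act on the right, $[g,h]=g^{-1}h^{-1}gh$, and $[m]=\{1,\ldots,m\}$.

In a {\em labelled graph}, each ordered pair of adjacent vertices has a label $\lambda$ from a fixed finite set, and the reversed pair has the {\em opposite} label $\bar\lambda$. The underlying graph is simple, and we always have $\bar\lambda\ne\lambda$. Several edges at a vertex may have the same label. We write $N_\lambda(x)$ for the set of $y$ such that $(x,y)$ has label $\lambda$. The graph has {\em constant ball $\B$} if each vertex, together with its neighbours, induces a rooted labelled graph isomorphic to $\B$.

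\begin{fact}[Higman \cite{higman}]
The group $\Lambda=\langle z_1,\ldots,z_4\mid z_{i+1}^{-1}z_iz_{i+1}=z_i^2,\ i\in\mathbb{Z}/4\rangle$ is infinite, has $z_1\ne1$, and has no non-trivial finite quotient.
\end{fact}

\subsection{A normal form for local rules}
\label{sub:normal}
Suppose that a rule has moves $s_1,\ldots,s_d$, where we may assume that $d\geq1$. Replace each point $v$ by $2d$ {\em ports}, permuted cyclically by a new move. Mark the first port with a new colour, and give it the colours of $v$. Let a second new move exchange port $2i-1$ of $v$ with port $2i$ of $vs_i$ whenever $vs_i$ is defined, and fix all the other ports. The structures obtained from models in this way are exactly the models of a new local rule, whose moves are permutations. It suffices to prove Theorem \ref{thm:main} for the new rule.

Next, for each statement $vw=v$ in the rule, add a colour for the set of fixed points of $w$. We may then assume that all moves are permutations, and that the rule consists of finitely many conditions of two kinds.
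\begin{enumerate}
\item[(R1)] A given conjunction of {\em literals} holds at no point $v$. Here a literal is a statement `$vw$ has colour $c$' or its negation.
\item[(R2)] A given colour $c$ is the set of fixed points of a given word $w$.
\end{enumerate}

\subsection{Test systems}
Let $A_0$ be the non-abelian group of order $21$. For $k\in\mathbb{N}$, let $A=A_0^k$, and let $\Sigma_A$ be the set of elements of $A$ with exactly one non-trivial coordinate. Given a finite set $\Sigma$, let $\Gamma$ be the free product of $A$ with the free group on $\Sigma$. Let $\pi:\Gamma\to A$ be the retraction that kills $\Sigma$.

\begin{definition}
A {\em test system} consists of $k$, $\Sigma$, an integer $m\ge2$, and finite sets $\cE,\cN,\cD$ of words in $\Sigma_A\cup\Sigma$ that represent elements of $\ker\pi$, with $\cD\neq\emptyset$. Its {\em size} is $|\Sigma|$ plus the number and total length of these words. A {\em solution} is a $\Gamma$-set $X$, partitioned into {\em classes} of size $m$, such that
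\begin{itemize}
\item each word in $\cE$ acts trivially;
\item each word in $\cN$ acts without fixed points;
\item each word in $\cD$ maps every class to itself.
\end{itemize}
A solution is {\em graded} if there is a map $\gamma:X\to A$, constant on classes, with $\gamma(xg)=\gamma(x)\pi(g)$ for all $x\in X$ and $g\in\Gamma$.
\end{definition}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}
\subsection{From local rules to test systems}
\begin{proposition}
\label{prop:tests}
Fix a rule in the normal form above. For each $k$ one can compute a test system, of size polynomial in $k$, with the following properties.
\begin{enumerate}
\item[(a)] Each model $V$ gives a graded solution $X(V)$ on the set $V\times A\times[m]$. This induces a bijection between the isomorphism classes of finite models and those of finite solutions.
\item[(b)] There is a graded solution with infinite $\Gamma$-orbits whose automorphism group is transitive.
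\end{enumerate}
\end{proposition}

\begin{proof}
Let $K=21k$, $m=2K+1$ and $B=\Sym(m)$. Identify $[K]$ with the disjoint union of the $k$ factors of $A$. For $a\in A$, let $\hat a\in B$ act on each factor by right multiplication by the corresponding coordinate of $a$, and fix the points outside $[K]$. Let $B_0\le B$ be generated by the left multiplications on the individual factors and by $\Sym([m]\setminus[K])$. The centraliser of $B_0$ in $B$ is $\{\hat a:a\in A\}$.

The set $\Sigma$ consists of the adjacent transpositions of $B$, the letters $z_1,\ldots,z_4$, a letter $\mu$, a letter $\beta_c$ for each colour $c$, and a letter $s_{12}$ for each move $s$. We write elements of $B$ as words of length at most $m^2$.

Let $V$ be any structure whose moves are permutations. The classes of $X(V)$ are the sets $\{v\}\times\{a\}\times[m]$, and the last coordinate of a point is called its {\em sheet}. The groups $A$ and $B$ act on the second and third coordinates, and the $z_i$ act trivially. The letter $\mu$ sends $(v,a,i)$ to $(v,a,i\hat a)$. The letter $\beta_c$ applies $(1\,2)$ to the sheet if $v$ has colour $c$, and does nothing otherwise. The letter $s_{12}$ applies $s$ to the first coordinate on sheet $1$, applies $s^{-1}$ on sheet $2$, and fixes the other sheets. The second coordinate is a grading.

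For $i\neq j$ put $s_{ij}=\sigma^{-1}s_{12}\sigma$, where $\sigma\in B$ is chosen with $1\sigma=i$ and $2\sigma=j$. Put $\bar s=\prod_{i=1}^Ks_{i,K+i}$. For a word $w$ in the moves, let $\bar w$ be the same word in the $\bar s$, and let $\tilde w$ be the same word in the $s_{13}$. In $X(V)$ both preserve every sheet. The word $\bar w$ acts as $w$ on sheets $1,\ldots,K$, while $\tilde w$ acts as $w$ on sheet $1$ and trivially on sheet $2$. To the literal `$vw$ has colour $c$' we attach the word $\bar w\beta_c\bar w^{-1}$, and to its negation the word $\bar w\beta_c\bar w^{-1}(1\,2)$. In $X(V)$, the word attached to a literal applies $(1\,2)$ where the literal is true, and does nothing elsewhere.

Let $\cD$ consist of the adjacent transpositions, $\mu$, and the $\beta_c$. Let $\cE$ express the following, where commutation with a group is imposed on generators.
\begin{enumerate}
\item[(E1)] The Coxeter relations of $B$ and the relations of $\Lambda$ hold, and $A$ commutes with $B$ and with each $\beta_c$ and $s_{12}$.
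\item[(E2)] $\mu$ commutes with $B_0$, and $a\mu a^{-1}=\mu\hat a$ for all $a\in\Sigma_A$.
\item[(E3)] Each $\beta_c$ and $s_{12}$ commutes with $\Sym\{3,\ldots,m\}$. Moreover $s_{12}s_{23}=s_{13}$, and $\bar s$ commutes with $\mu$.
\item[(E4)] For each condition (R1), whose literals have words $y_1,\ldots,y_q$, we have
$$[\ldots[[(1\,2\,3),y_1],y_2],\ldots,y_q]=1.$$
\item[(E5)] For each condition (R2), $[\tilde w,\beta_c]=1$.
\end{enumerate}
Let $\cN$ consist of $z_1\cdot(1\,2\cdots m)$ and, for each condition (R2), the word $z_1\tilde w\beta_c\cdot(2\,3\cdots m)$. All these words lie in $\ker\pi$, and the size is polynomial in $k$.

Every $X(V)$ satisfies $\cD$, (E1)--(E3) and the first test of $\cN$. Since $[(1\,2\,3),(1\,2)]=(1\,2\,3)$, the commutator in (E4) is non-trivial exactly over the points where all the literals hold. Following the points of sheets $1$ and $2$ shows that (E5) holds exactly when $w$ fixes every point of colour $c$. The fixed points of $\tilde w\beta_c\cdot(2\,3\cdots m)$ are the points $(v,a,1)$ such that $vw=v$ and $v$ does not have colour $c$. Hence $X(V)$ is a solution if and only if $V$ is a model.

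Now let $X$ be any finite solution. The $z_i$ act trivially, as $\Lambda$ has no non-trivial finite quotient. So $B$ acts on each class, and the even permutation $(1\,2\cdots m)$ has no fixed point. A subgroup of $B$ of index less than $m$ contains the alternating group, and one of index $m$ is a point stabiliser. Each class is therefore a copy of the $B$-set $[m]$, in a unique way. Thus $X=W\times[m]$, where $W$ is the set of classes, and by (E1) the group $A$ acts through the first coordinate.

As $\mu$ preserves the classes and commutes with $B_0$, it acts on the class $x\in W$ as $\hat a$ for some $a=\gamma(x)\in A$. By (E2), $\gamma(xa)=\gamma(x)a$ for all $a\in A$. Hence $W=V\times A$, where $V=\gamma^{-1}(1)$. Similarly, $\beta_c$ acts on each class as $1$ or $(1\,2)$. It commutes with $A$, so it defines a subset of $V$.

By (E3), $s_{12}$ preserves the union of sheets $1$ and $2$, and it acts on each other sheet by one and the same permutation $t$ of $W$. On sheet $4$, the relation $s_{12}s_{23}=s_{13}$ reads $t^2=t$, so $t=1$. Its left side now maps sheet $3$ into sheets $2$ and $3$, and its right side maps sheet $3$ into sheets $1$ and $3$. So $s_{23}$ preserves sheet $3$, and consequently $s_{12}$ preserves every sheet. If $s_{12}$ acts as $f$ on sheet $1$, then the relation on sheet $2$ shows that it acts as $f^{-1}$ there. The permutation $f$ commutes with $A$. It preserves $\gamma$, because $\bar s$ commutes with $\mu$. So it comes from a permutation of $V$. We have shown that $X\cong X(V)$ for a structure $V$ constructed canonically from $X$, and this proves (a).

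For (b), take $X=\Lambda\times A\times[m]$, with classes given by the first two coordinates. Let the $z_i$ and $A$ act by right multiplication on these coordinates, and let every other letter act trivially. Then $\cE$ and $\cD$ hold, and each word in $\cN$ acts as $z_1$, which has no fixed point. The second coordinate is a grading. Left multiplications and permutations of $[m]$ are automorphisms, and together they act transitively.
\end{proof}

\subsection{From test systems to labelled graphs}
\begin{proposition}
\label{prop:labelled}
Let $C>0$, and let $k$ be large enough in terms of $C$. Given a test system of size at most $k^C$, one can compute a rooted labelled graph $\B$, and define for each solution $X$ a system $Y(X)$ of labelled edges on the set $X$, such that the following hold.
\begin{enumerate}
\item[(a)] If $X$ is graded, then $Y(X)$ is a labelled graph with constant ball $\B$.
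\item[(b)] Every labelled graph with constant ball $\B$ is $Y(X)$ for a unique solution $X$ on its vertex-set.
\end{enumerate}
The construction respects isomorphisms and disjoint unions, and each generator of $\Gamma$ moves points a bounded distance in $Y(X)$.
\end{proposition}

\begin{proof}
We may assume that the words in $\cE$ are nonempty and cyclically reduced, and that the other words are reduced. We first build a finite simple graph $\Theta$. Each directed edge $e$ will {\em carry} an element $q_e\in\Gamma$, and its reverse will carry $q_e^{-1}$. Some edges will be called {\em tied}, and some others {\em blurred}.

Start with a vertex $o$. For each $g\in\Sigma_A\cup\Sigma$, add a $4$-cycle through $o$ whose edges carry $g,1,1,1$. All these edges are tied, except those that carry a letter of $\Sigma$. Each word is now spelled by a closed walk from $o$.

Next add the {\em skeleton}, on new vertices. For each $w\in\cN$ it has an {\em open triangle}, whose sides carry $w,1,1$. Writing $\cD=\{g_1,\ldots,g_q\}$, it also has vertices $d,d_0,\ldots,d_q$, blurred edges $dd_j$ carrying $1$, and blurred edges $d_{j-1}d_j$ carrying $g_j$. These form $q$ {\em blurred triangles}. Each blurred edge $e$ is given an {\em ear}: a triangle formed by $e$ and a new path of length two with the same ends, whose edges carry $q_e$ and $1$. Join each vertex of the skeleton to $o$ by a new path of two tied edges carrying $1$.

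We now attach discs along certain closed walks. For each $w\in\cE$, take the walk spelling $w$. For each non-blurred edge $e=ij$ of the skeleton, take the walk from $o$ to $i$, along $e$, back to $o$, and then along the walk spelling $q_e^{-1}$. Each such walk $v_0,v_1,\ldots,v_n=v_0$ has $n\ge4$ and does not backtrack, even cyclically. For each of them add a new cycle $v'_0\ldots v'_{n-1}$, the edges $v_jv'_j$ and $v'_jv_{j+1}$, and a new vertex $p$ joined to every $v'_j$. The edges $v_jv'_j$ and $pv'_0$ are tied and carry $1$. The edges $v'_jv_{j+1}$ and $v'_jv'_{j+1}$ carry the same element as $v_jv_{j+1}$. The edge $pv'_j$ carries the product along $v_0\ldots v_j$, for $0\le j<n$.

As the walks do not backtrack, the only new triangles are the {\em disc triangles} $v_jv_{j+1}v'_j$, $v'_jv_{j+1}v'_{j+1}$ and $pv'_jv'_{j+1}$. The product round a disc triangle is $1$, except that it is $w$ for the last triangle of the disc of $w\in\cE$. This completes $\Theta$, whose size is polynomial in $k$. Note that the product round every triangle lies in $\ker\pi$, that tied edges carry elements of $A$, and that the only triangles with a tied side are disc triangles.

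Choose $u_i\in A$ for each vertex $i$ of $\Theta$. For a directed edge $e=ij$, put
$$\ell_e=u_i^{-1}q_eu_j\in\Gamma,\qquad x_e=\pi(\ell_e)\in A.$$
A {\em truncation} of an element of $A$ is obtained by replacing all coordinates after the first $j$ by $1$, for some $j\le k$. Let $T\subset A\setminus\{1\}$ consist of the elements with one or two non-trivial coordinates, the non-trivial truncations of $x_f$ for all tied $f$, and the inverses of these. Our labels are the elements of $T$ and the directed edges of $\Theta$ that are not tied. The opposite of a label is its inverse or its reverse. No label is its own opposite, since $|A|$ is odd. The {\em value} of $t\in T\cup\{1\}$ is $t$, and the value of an edge $e$ is $x_e$.

\begin{claim}
\label{claim:generic}
The $u_i$ can be chosen so that $x_e\ne1$ for every edge $e$, and so that the following holds. Take three entries, each a label or $1$ and at least one an edge, whose values have product $1$. Then one of the following occurs.
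\begin{enumerate}
\item[(i)] The entries are $1$, an edge, and its reverse.
\item[(ii)] They are the sides of a triangle of $\Theta$ in cyclic order, with tied sides replaced by their values.
\item[(iii)] Two entries lie in $T$, and the other is the third side of a triangle with two tied sides.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim.]
Choose the $u_i$ independently and uniformly. The values on the edges of any forest in $\Theta$ are then independent and uniform. If $x,y\in A$ are independent and uniform, and $t$ is any function of $y$, then the events
\begin{equation}
\label{eq:rare}
x=t,\qquad x^2=t,\qquad x^3=1,\qquad x^{-1}yx=t
\end{equation}
each have probability at most $(5/7)^k$. Indeed, squaring is a bijection of $A$, the group $A_0$ has $15$ solutions of $x^3=1$, and two random elements of $A_0$ commute with probability $5/21$.

Each element of $T\cup\{1\}$ is given by one of polynomially many expressions, each either constant or a function of $x_f$ for one tied edge $f$. So it suffices to bound the probability of failure for a fixed triple of expressions and untied edges. Such a triple involves at most three edges of $\Theta$.

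Suppose that these edges form a forest. If some untied edge occurs exactly once, we have the first event of (\ref{eq:rare}). Otherwise a single untied edge, with value $x$, occurs two or three times. After a cyclic rotation, the equation becomes $x^{\pm1}=1$, $x^{\pm3}=1$, $x^{\pm2}t=1$ or $xx^{-1}t=1$, with $t$ independent of $x$. The last gives (i), and the others are covered by (\ref{eq:rare}).

Suppose instead that the edges form a triangle, so that each occurs once. If two are tied, we have (iii), unless one expression equals $1$; that event is covered by the forest case. Otherwise name and direct the sides $e,e',f$ so that $e$ and $e'$ are untied and $x_ex_{e'}x_f=1$. Put $x=x_e$ and $y=x_f$. After rotating and inverting, the equation says that one of
$$x_ex_{e'}=y^{-1},\qquad x_{e'}x_e=x^{-1}y^{-1}x,\qquad x_ex_{e'}^{-1}=xyx,\qquad x_e^{-1}x_{e'}=x^{-2}y^{-1}$$
equals a given function of $y$. The last three are covered by (\ref{eq:rare}), since $xyx=t$ means $(xy)^2=ty$. The first gives (ii), unless $f$ is untied and occurs reversed, in which case $y=1$. A union bound completes the proof.
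\end{proof}

Fix such a choice; it can be found by exhaustive search. By the claim, distinct labels have distinct values, and no label has value $1$.

Given a solution $X$, define $Y(X)$ as follows. For $t\in T$, join $x$ to $xt$ with label $t$. For an edge $e$ that is neither tied nor blurred, join $x$ to $x\ell_e$ with label $e$. For a blurred edge $e=ij$, join $xu_i$ to $yu_j$ with label $e$ whenever $x$ and $y$ lie in the same class. In the last case $x\ell_e\in N_e(x)$, since $q_e$ preserves each class. The final sentence of the proposition is clear.

\medskip\noindent{\em Proof of (a).} Traversing an edge multiplies the grading by the value of its label. So $Y(X)$ is a labelled graph. The set $N_\lambda=N_\lambda(x)$ has $m$ vertices if $\lambda$ is blurred, and one vertex otherwise. An edge with label $\lambda'$ from $N_\lambda$ to $N_{\lambda''}$ can exist only if the values of $\lambda,\lambda',\bar\lambda''$ have product $1$. By the claim, the following is a complete list of such triples.
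\begin{itemize}
\item The triple lies in $T$, is of type (iii), or is a disc triangle. Then the edge is present. (In type (iii), all three labels act as their values.)
\item The triple is an open triangle. Then the edge is absent, since the words in $\cN$ have no fixed points.
\item The triple is a blurred triangle. Then all $m^2$ possible edges are present.
\item The triple is an ear. If $\lambda'$ is its blurred side, the edge is present. Otherwise one of $N_\lambda,N_{\lambda''}$ is a set $N_e$ with $e$ blurred, and the other is a single vertex. There is then exactly one edge, which ends at $x\ell_e$.
\end{itemize}
Each blurred edge has only one ear. So each of the sets $N_e$ of size $m$ has one distinguished vertex, and its other vertices are interchangeable. The list therefore describes a rooted labelled graph $\B$ that depends on neither $x$ nor $X$.

\medskip\noindent{\em Proof of (b).} Let $Y$ have constant ball $\B$, and let $X$ be its vertex-set. Each non-blurred label defines a permutation of $X$, and opposite labels define inverse permutations. If $t,t'\in T$ and $tt'\in T$, then $\B$ shows that $t$ followed by $t'$ acts as $tt'$. Applied to elements with at most two non-trivial coordinates, this shows that $\Sigma_A$ generates an action of $A$. By induction along the truncations, each label $t\in T$ acts as the element $t$ of $A$.

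For a non-blurred edge $e=ij$ of $\Theta$, let $\phi_e$ be the following permutation: apply $u_i$, then the label $e$ (or $x_e$, if $e$ is tied), then $u_j^{-1}$. If $e$ is tied, then $\phi_e$ is the action of $q_e$. Let each $g\in\Sigma$ act as $\phi_e$, where $e$ is the edge carrying $g$ in the $4$-cycle of $g$. This makes $X$ a $\Gamma$-set.

By the description of $\B$, the product of the $\phi_e$ round each disc triangle is trivial. So the product round the boundary of each disc is trivial. It follows that $\cE$ acts trivially, and that $\phi_e$ is the action of $q_e$ for each non-blurred edge of the skeleton. Going through the triangles of each disc in order gives the same for the edges of the discs. The open triangles now show that the words in $\cN$ have no fixed points.

For a blurred edge $e=ij$, write $x\,R_{ij}\,y$ if $yu_j\in N_e(xu_i)$. Each point has exactly $m$ successors and $m$ predecessors under $R_{ij}$, and the ear of $e$ shows that $x\,R_{ij}\,xq_e$. Consider the blurred triangle $dd_{j-1}d_j$. Let $R,R',R''$ be the relations of its sides $dd_{j-1}$, $dd_j$, $d_{j-1}d_j$. Then $R$ and $R'$ are reflexive, and $\B$ shows that
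$$x\,R\,y\ \text{ and }\ x\,R'\,z\quad\Longrightarrow\quad y\,R''\,z.$$
Taking $z=x$, and then $y=x$, and counting successors, we get $R''=R^{-1}=R'$. The implication now says that $R$ is transitive. If $x\,R\,y$, then $x$ and $y$ have the same $m$ successors, so $y\,R\,x$. Thus $R=R'=R''$ is an equivalence relation with classes of size $m$, and $g_j$ preserves each class. Consecutive blurred triangles share a side, so this relation does not depend on $j$.

Hence $X$ is a solution and $Y=Y(X)$. The action and the classes were read off from $Y$, which gives uniqueness.
\end{proof}

\subsection{Removing the labels}
\begin{proposition}
\label{prop:unlabel}
Let $\B$ be the constant ball of some labelled graph of finite degree $\Delta\geq1$. One can compute a finite graph $L$ and an integer $M_0$ for which there is a bijection $Y\mapsto Y^*$, on isomorphism classes, from the labelled graphs with constant ball $\B$ to the graphs with constant link $L$. The graph $Y^*$ is obtained by replacing each vertex of $Y$ with a clique of order $M_0$, and two of these cliques are joined by an edge exactly when the corresponding vertices are adjacent. If $Y$ is vertex-transitive as a labelled graph, then $Y^*$ is vertex-transitive.
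\end{proposition}

\begin{proof}
Take $\nu$ larger than both $16\Delta$ and the number of labels. Give the pairs $\{\lambda,\bar\lambda\}$ distinct integers $n_\lambda=n_{\bar\lambda}\in[\nu,2\nu]$. In each pair, call one label {\em positive} and the other {\em negative}. Let $C_\lambda$ be the set of points of $[n_\lambda]$ if $\lambda$ is positive, and the set of its two-element subsets if $\lambda$ is negative.

The vertices of $Y^*$ are the pairs $(x,\omega)$, where $x\in Y$ and $\omega$ assigns to each $y\in N_\lambda(x)$ an element $\omega(y)\in C_\lambda$, for every $\lambda$. The vertices with a given $x$ form a clique, the {\em block} of $x$, whose order $M_0$ depends only on $\B$. If $x$ and $y$ are adjacent, we join $(x,\omega)$ to $(y,\omega')$ when the point among $\omega(y),\omega'(x)$ belongs to the pair.

We may permute $[n_\lambda]$ independently for each edge of $Y$. This gives automorphisms of $Y^*$ that act transitively on each block. The last assertion follows. It also follows that $Y^*$ has constant link $L$, where $L$ depends only on $\B$.

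The neighbours of a vertex $v$ of $Y^*$ consist of the rest of its block and $\Delta$ {\em cells}, one in each adjacent block. A cell with label $\lambda$ is a clique of order $2M_0/n_\lambda\ge M_0/\nu$. A vertex $w$ in this cell has the same number $2M_0/n_\lambda$ of neighbours in the block of $v$. Outside the block of $v$ and the cell of $w$, the vertices $v$ and $w$ have at most $\epsilon=4\Delta M_0/\nu^2$ common neighbours. In particular, an edge at $v$ lies in at least $M_0-2$ triangles if and only if it stays in the block of $v$.

Now let $Z$ be any graph with constant link $L$. For each vertex, fix an isomorphism of its link with $L$, and thereby define its cells and their labels. The edges lying in at least $M_0-2$ triangles partition $Z$ into cliques of order $M_0$, which we call blocks.

We first show that each cell lies in one block. Let $v,w$ be adjacent vertices in different blocks. Let $Q$ be the cell of $v$ containing $w$, and let $P$ be the set of neighbours of $w$ in the block of $v$. Define $Q'$ and $P'$ symmetrically. Then $|P|=|Q|$ and $|P'|=|Q'|$. All but $\epsilon$ vertices of $P$ lie in $Q'$, and all but $\epsilon$ vertices of $P'$ lie in $Q$. Therefore
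$$|P'\cap Q|\ge|Q'|-\epsilon\ge|Q|-2\epsilon>|Q|/2.$$
So the block of each $w\in Q$ contains more than half of $Q$, and hence $Q$ lies in one block. Different cells of $v$ lie in different blocks, since their union is not a clique. In particular, $Q=P'$ and $Q'=P$.

Next we show that $Q$ and $Q'$ have opposite labels. They have the same order, so their labels have the same $n_\lambda=n$. Count the vertices in the block of $w$ that are adjacent to all of $Q'$. Computed in the link of $w$, this number is $M_0/n$ if $Q'$ is positive, and $M_0/\binom n2$ if $Q'$ is negative. All these vertices lie in $Q$, so the number can also be computed in the link of $v$. There it is $M_0/\binom n2$ if $Q$ is positive, and $M_0/n$ if $Q$ is negative. So the labels are opposite.

Suppose that $Q$ has a positive label $\lambda$, and let $I$ and $J$ be the blocks of $v$ and $w$. Every vertex of $I$ has a neighbour in $Q$. By the last paragraph, every vertex of $I$ therefore has a cell in $J$, with label $\lambda$. For each such cell, exactly $M_0/n$ vertices of $I$ are adjacent to all of it. So $I$ splits into $n$ equal parts, according to neighbourhoods in $J$. For any $v'\in I$, adjacency to the cell of $v'$ in $J$ also splits $I$ into $n$ parts, and these must be the same parts. The link of $v'$ now shows that, for each part not containing $v'$, exactly $M_0/\binom n2$ vertices of $J$ have as their neighbourhood in $I$ the union of this part and the part of $v'$. As $v'$ varies, this accounts for all of $J$. Thus the graph between $I$ and $J$ is a blow-up of the incidence graph of the points and pairs of $[n]$.

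The blocks of $Z$ now form a labelled graph $Y$, and each vertex of $Z$ has a coordinate in $C_\lambda$ for each adjacent block. Two vertices of a block cannot have the same coordinates, because no vertex of $L$ is adjacent to all the others. By counting, every choice of coordinates occurs, and so $Z\cong Y^*$.

It remains to identify the balls of $Y$. Two cells of a vertex are joined by an edge exactly when their blocks are adjacent. In that case the graph between the two cells is again a blow-up of the incidence graph, and so it determines the label between the blocks. Hence $Y$ has constant ball $\B$. The same observations recover $Y$ from $Y^*$, so the map is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
Put the rule in the normal form of Section \ref{sub:normal}. Apply Proposition \ref{prop:tests} with $k$ large enough for Proposition \ref{prop:labelled}; a suitable $k$ can be found by testing Claim \ref{claim:generic} for $k=1,2,\ldots$. Set $G(V)=Y(X(V))^*$. Every finite solution is graded, so the three propositions give the bijection in (b). It multiplies orders by a constant $M$ and respects disjoint unions. For (a), let $X$ be the solution in Proposition \ref{prop:tests}(b), and let $F$ be a component of $Y(X)^*$.

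There is a natural $M$-to-one map $G(V)\to V$. Two points of $X(V)$ that lie over equal or adjacent points of $V$ differ by a word of bounded length. So the same pairs of vertices are at bounded distance in $G(V)$, and $G(V)$ is connected whenever $V$ is. Finally, let $U\subset G(V)$ with $|U|\le|G(V)|/2$, and let $U_0$ be the set of points of $V$ whose whole preimage lies in $U$. Since degrees are bounded, $|U|\le M|U_0|+O(|\partial U|)$ and $h(V)|U_0|\le|\partial U_0|=O(|\partial U|)$. This gives (c).
\end{proof}

\section{Typical properties of graphs with constant links}
\label{sec:typical}
By Theorem \ref{thm:main}, we may now work with a uniformly random unlabelled model of a local rule. We write $b(n)$ for the number of unlabelled models on $n$ points, and $c(n)$ for the number of connected ones. Any two rules have a {\em union}, whose connected models are those of the two rules. To form it, add a colour that is constant along moves and records which rule applies.

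\subsection{Heaps and computations}
The {\em heap} on $[n]$ has moves $jS=j+1$ and $jD=2j$, defined whenever these are at most $n$. Below, an equality between two expressions includes the case where both are undefined.

\begin{lemma}
There is a local rule whose finite connected models are exactly the heaps.
\end{lemma}
\begin{proof}
Call a point a {\em root} if it is not of the form $uS$. Require that $vD=vS$ if $v$ is a root, and that $uSD=uDSS$ whenever $uS$ is defined. Require also that a root has neither of the forms $uD$ and $uDS$, and that every other point has exactly one of them. Heaps satisfy these conditions. By induction, the $S$-path starting at a root is a heap, and it is a whole component.

Suppose that there is an $S$-cycle, and take a shortest one, of length $a$. Its points lie alternately in and out of the image of $D$, so $a$ is even. Choose $u$ with $uD$ on this cycle. Then $u$ also lies on an $S$-cycle, and $uS^{a/2}D=uDS^a=uD$. So $uS^{a/2}=u$, a contradiction.
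\end{proof}

We can arrange a heap in rows of lengths $1,2,3,\ldots$, using a move $U$ to the next row and a colour for the ends of the rows. The root is an end, and its images under $U$ and $S$ agree. If $uS$ is defined, then $uSU=uUSS$ when $u$ is an end, and $uSU=uUS$ otherwise. The ends other than the root are the points $uUS$ with $u$ an end. By induction, these conditions have exactly one solution on each heap.

Given a nondeterministic Turing machine, the usual local conditions make the rows record its successive configurations, and the transitions taken, starting from a blank tape. If we require the heap to stop at the end of the halting row, we obtain the following.

\begin{fact}
\label{fact:machine}
From a nondeterministic Turing machine one can compute a local rule whose finite connected models correspond bijectively to its halting computations. A computation with $t$ steps gives a model with $\binom{t+2}{2}$ points.
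\end{fact}

\subsection{Proof of Theorem \ref{thm:giant}}
In a heap, a local rule can mark the powers of two: they are the root and the images under $D$ of marked points. The points $2,4,8,\ldots$ form a $D$-path. Building a second heap on this path, we can also mark the points $2^{2^j}$. Now give each point one of four symbols, allowing only two choices at powers of two, and only one at the points $2^{2^j}$. The resulting rule has
$$c(n)=\Theta\left(\frac{4^n}{n\log(n+1)}\right).$$

The expected number of points in components of order $i$ is $\sum_{t\ge1}i\,c(i)\,b(n-ti)/b(n)$. Put $a_n=4^{-n}b(n)$, with $a_0=1$, and $\sigma_n=\sum_{i<n}a_i$. Summing over $i$ gives
\begin{equation}
\label{eq:rec}
na_n=\sum_{j=1}^n\delta_ja_{n-j},\qquad\text{where }\ \delta_j=4^{-j}\sum_{i\mid j}i\,c(i)=\Theta\left(\frac1{\log(j+1)}\right).
\end{equation}
Hence $a_n=\Omega(\sigma_n/(n\log n))$. The probability of being connected is $4^{-n}c(n)/a_n=O(1/\sigma_n)$. This tends to $0$, since $\sigma_n\ge\sum_{0<i<n}4^{-i}c(i)\to\infty$.

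From (\ref{eq:rec}) we also have $a_n=O(\sigma_n/n)$. Using this for the terms with $j\le n/2$, we see that both these terms and those with $j>n/2$ sum to $O(\sigma_n/\log n)$. So in fact $a_n=O(\sigma_n/(n\log n))$. Substituting once more gives
$$\sum_{j\le n/2}\delta_ja_{n-j}=O(\sigma_n/\log^2n)=O(na_n/\log n).$$
The terms of (\ref{eq:rec}) with $j>n/2$ and $i<j$ contribute only $O(n2^{-n/2}\sigma_n)$. So the expected proportion of points in components of order at most $n/2$ is $O(1/\log n)$. By Markov's inequality, with high probability one component contains all but $o(n)$ points. Theorem \ref{thm:main} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:exponents}}
Let $x\in\cR$ come from a pair $(F,r)$, and fix $n_1\geq2$ with $\cS_{n_1}(F,r)\ne\emptyset$. By listing graphs, we can compute a median of $\log_nl(G_n)$, to within $1/n$, for each multiple $n$ of $n_1$. These numbers converge to $x$, so $x$ is limit-computable.

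Conversely, $1\in\cR$ by \cite{be}, and $0\in\cR$ by Theorem \ref{thm:main}, applied to a rule whose only connected model is a single point. Let $x\in(0,1)$ be limit-computable, and put $u=1/x-1$. Take a computable sequence of positive rationals tending to $1/u$.

Consider a machine that first guesses a binary string, of any length $\ell$, and never uses its digits again. It then spends $\ell$ steps of simulation computing terms of the sequence. If $\alpha$ is the last term found (or $1$, if there is none), it counts down from $2^{\lceil\alpha\ell/2\rceil}$ and halts. Its running time depends only on $\ell$, and is $2^{\ell/(2u)+o(\ell)}$. Apply Fact \ref{fact:machine}, and add a one-point model. The other connected models then consist, for each $\ell$, of $2^\ell$ models of some order $z_\ell=2^{\ell/u+o(\ell)}$. So the number $C(y)$ of connected models of order at most $y$ is $y^{u+o(1)}$. For each fixed $\theta>0$, we can choose $\ell=\ell(n)$ with $z_\ell=n^{\theta+o(1)}$ and $2^\ell=n^{u\theta+o(1)}$. Fix a small $\epsilon>0$, and note that $(1+u)x=1$.

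First take $\theta=x-\epsilon$, so that $2^\ell z_\ell\le n$ for large $n$. Any subset of these $2^\ell$ models can be padded with single points to a model of order $n$. Hence $b(n)\ge\exp(n^{u(x-\epsilon)+o(1)})$. The number of models whose components all have order at most $n^{x-2\epsilon}$ is at most
$$(n+1)^{C(n^{x-2\epsilon})}=\exp(n^{u(x-2\epsilon)+o(1)}).$$

Next take $\theta=x+\epsilon$, and let $q=\lfloor n^{\epsilon/2}\rfloor$. In each model with a component of order at least $n^{x+2\epsilon}$, fix one such component. Replace it by $q$ distinct models from our $2^\ell$, together with enough single points. This can be done in $\binom{2^\ell}{q}$ ways. A given outcome arises at most $C(n)\binom{\lfloor n/z_\ell\rfloor}{q}$ times, since it suffices to name the removed component and the $q$ added ones. So the probability of having such a large component is at most
$$C(n)\left(\frac{n}{z_\ell2^\ell}\right)^q\le C(n)\,n^{-\epsilon q}.$$

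Both probabilities of failure are summable in $n$. By the Borel--Cantelli lemma and Theorem \ref{thm:main}, $x\in\cR$. \qed

\subsection{Proof of Theorem \ref{thm:undecidable}}
Take a deterministic Turing machine that makes at least one step, and let $\mathcal{H}$ be the rule given by Fact \ref{fact:machine}. It has a nonempty finite model if and only if the machine halts. In that case it has a unique finite connected model, of some order $n_0>1$. Theorem \ref{thm:main} now gives the first assertion.

For connectivity and expansion, take the union of two rules. The first has two moves, which are arbitrary permutations. The second is $\mathcal{H}$ with three further moves, which are arbitrary permutations. By Burnside's lemma, the number of unlabelled models of the first rule is the sum, over the conjugacy classes of $\Sym(n)$, of the orders of the centralisers. This is $(1+o(1))n!$. So any property of almost all pairs of permutations holds for almost all unlabelled models. Two random permutations define an expander with high probability \cite{friedman}. Therefore, if the machine does not halt, the pair $(F,1)$ given by Theorem \ref{thm:main} is expansion-forcing and connectivity-forcing.

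If the machine halts, let $n\equiv1\pmod{n_0}$. A connected model of order $n$ must obey the first rule, so $c(n)\le(1+o(1))n!$. Adding a single point to the models of the second rule shows that $b(n)\ge((n-1)!)^2$. So $(F,1)$ has neither property.

For giant components, take the union of the rule used for Theorem \ref{thm:giant} with a variant of $\mathcal{H}$. In the variant, the heap may continue after the halting row, with no further record of the machine, and each point has one of eight symbols, chosen freely. If the machine does not halt, a giant component is forced. If it halts, then $c(n)=O(8^n)$, and $c(n)\ge8^n$ for $n\ge n_0$. Put $a_n=8^{-n}b(n)$. This is at least the number of partitions of $n$ into distinct parts of size at least $n_0$, so $a_n\geq\exp(\Omega(\sqrt n))$. If a giant component were forced, we would have $b(n)\le2\sum_{j\ge\epsilon n}c(j)b(n-j)$ for some $\epsilon>0$ and all large $n$. This gives $a_n=O(n\max_{i\le(1-\epsilon)n}a_i)$, and hence $a_n\le\exp(O(\log^2n))$, a contradiction.

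Both unions have finite models whether or not the machine halts. Since halting is undecidable, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:counter}}
\label{sec:counter}
Here $F$ is the Cartesian product of the $4$-regular tree with the two-way infinite path. Let $G$ be a connected $n$-vertex graph that is $4$-locally $F$. Call an edge {\em vertical} if it lies in four $4$-cycles, and {\em horizontal} if it lies in two. The vertical edges partition $G$ into cycles, which we call {\em fibres}.

Each fibre has length at least $10$. Indeed, an isomorphism of $4$-balls preserves the types of the edges that meet the $2$-ball. It therefore takes the walk of three steps each way along a fibre to a vertical path in $F$, whose ends are at distance $6$. A fibre of length at most $9$ would lie inside the ball, and would join these ends in at most three steps.

A {\em flag} is a triple $(x,x',y)$ with $xx'$ vertical and $xy$ horizontal. It lies in a unique $4$-cycle $xx'y'y$. Sliding it one step along the fibre gives the flag $(x',x'',y')$, where $x''\neq x$ is the other vertical neighbour of $x'$. Sliding is a permutation of the flags, and it commutes with the involution $(x,x',y)\mapsto(y,y',x)$. An orbit over a fibre of length $a$ has length $ia$ for some $i\le4$. So the lengths $a,a'$ of adjacent fibres satisfy $ia=i'a'$ with $i,i'\le4$. It follows that either all the lengths are divisible by $5$, or none is. Now let $n\equiv1\pmod{10}$. Then every fibre has length at least $11$, and the number $t$ of fibres is at most $n/11$.

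We count such graphs $G$. Explore the fibres along a spanning tree of their adjacency graph. In each fibre choose a base vertex, a direction, and a numbering of the four horizontal edges at the base vertex. Record the length of the fibre, and the permutation of these four edges given by sliding round it. There are $e^{O(n)}$ possible records. Sliding divides the horizontal half-edges into at most $4t$ orbits. The graph $G$ is obtained by gluing these orbits in pairs, or to themselves. Each gluing is determined by the partner of one flag, for which there are at most $8n$ choices.

With suitable base vertices, directions and numberings, the $t-1$ gluings along the spanning tree require no choice. A gluing within a fibre of length $a$ has at most $8a$ choices, so all such gluings together contribute a factor $e^{O(n)}$. So does the record of which orbits are glued in which of these ways. At most $2t-(t-1)=t+1$ gluings remain. Hence the number of connected graphs in $\cS_n(F,4)$ is at most
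$$e^{O(n)}(8n)^{t+1}\le n^{(1/11+o(1))n}.$$

On the other hand, there are $s^{(2+o(1))s}$ labelled $4$-regular graphs on $s$ vertices, and a proportion bounded away from zero have girth at least $10$ \cite{bollobas}. So there are at least $s^{(1+o(1))s}$ unlabelled such graphs $H$. Fix one of them, $H_0$, with $|H_0|\equiv1\pmod{10}$, and put $s=(n-11|H_0|)/10$. The disjoint union of the Cartesian products $H\,\square\,C_{10}$ and $H_0\,\square\,C_{11}$ is $4$-locally $F$. It has $n$ vertices, and it determines $H$. Therefore $|\cS_n(F,4)|\ge n^{(1/10+o(1))n}$, and the proportion of connected graphs tends to $0$. \qed

\end{document}
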